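\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liesl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newenvironment{ex}[1]{\medskip\noindent\textbf{#1}.}{\medskip}

\begin{document}
\title[A graph without a generic Lie algebra]{Extremal elements and a graph without a generic Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma and in 't panhuis attach to every finite graph a variety $X$ of
Lie algebras generated by extremal elements. They show that for a simply
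laced Dynkin diagram almost all points of $X$ give the same Lie algebra,
and ask whether every graph has such a generic Lie algebra. We prove that
the answer is no, in every characteristic other than $2$. For the square
with pendant vertices at two opposite corners, $X$ is an affine space of
dimension $7$ and the Lie algebras have dimension $72$. On an explicit
open dense subset of $X$ they are classified by a pair of cross-ratios.
We also answer another of their questions: for every graph, the larger
parameter space in which the generators are only required to be non-zero
is closed.
\end{abstract}
\maketitle

\section{Introduction and main results} \label{sec:Intro}

Throughout, $K$ is an algebraically closed field of characteristic other
than $2$. An element $x$ of a Lie algebra $\mL$ over $K$ is {\em extremal}
if $(\ad x)^2$ maps $\mL$ into $Kx$, and a {\em sandwich element} if
$(\ad x)^2=0$. Long root vectors of Chevalley algebras are extremal.
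Finitely many sandwich elements generate a finite-dimensional Lie algebra
\cite{ZK}, and so do finitely many extremal elements \cite{CSUW}.

Draisma and in 't panhuis \cite{DP} organise these algebras into families.
Let $\Gamma$ be a finite connected simple graph with vertex set $\Pi$, and
let $\mF$ be the Lie algebra with generators $\Pi$ and relations $[x,x']=0$
for non-adjacent $x,x'$. For $f=(f_x)_{x\in\Pi}\in(\mF^*)^\Pi$ let $\mI(f)$
be the ideal generated by the elements
\[ [x,[x,u]]-f_x(u)x \qquad (x\in\Pi,\ u\in\mF), \]
and put $\mL(f):=\mF/\mI(f)$. One always has
$\dim\mL(f)\le\dim\mL(0)<\infty$. Set
\[ X:=\{f\mid \dim\mL(f)=\dim\mL(0)\}. \]
Fix a finite-dimensional subspace $V\subseteq\mF$, homogeneous for the
grading by degree, with $V+\mI(0)=\mF$. By \cite[Theorem 1]{DP},
restriction to $V$ identifies $X$ with a closed subvariety of
$(V^*)^\Pi$. We say that $\Gamma$ has a {\em generic Lie algebra} if the
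isomorphism type of $\mL(f)$ is constant on an open dense subset of $X$.

The main theorem of \cite{DP} concerns the simply laced Dynkin diagrams
of affine type. For these, $X$ is an affine space whose dimension is the
number of edges plus one, and the Chevalley algebra of the corresponding
finite type is a generic Lie algebra. The last section of \cite{DP} asks
whether $X$ is an affine space for every graph, and whether every graph
has a generic Lie algebra. Both answers are positive for the simply laced
diagrams of finite type \cite{DP} and for the four series of graphs in
\cite{PPR}. Roozemond \cite{Roo} proved by computer that $X$ is an affine
space whenever $|\Pi|\le5$, and notes that his data suggest a positive
answer to the second question in that range.

\begin{ex}{Example}
Let $\Gamma$ be a square, the diagram $A_3^{(1)}$. Then $X$ has dimension
$5$ and the generic Lie algebra is $\liesl_4$. The torus $T:=(K^*)^\Pi$,
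which rescales the generators, has orbits of codimension at least $2$ in
$X$. So the generators have two continuous invariants, but these cannot
be read off from the Lie algebra.
\end{ex}

We show that they can be read off after adding two vertices. Let
$\Gamma_6$ be the graph
\[ \xymatrix@R=1ex{
 & & b\ar@{-}[dl]\ar@{-}[dr] & & \\
 y\ar@{-}[r] & a & & c\ar@{-}[r] & z\\
 & & d\ar@{-}[ul]\ar@{-}[ur] & & } \]
For an edge $xx'$ put $k_{xx'}:=f_x(x')$, and put $\tau:=f_a([b,[c,d]])$.
Let $\mathcal{A}$ be the group of the six substitutions
\[ \nu\mapsto \nu,\quad 1-\nu,\quad \frac1\nu,\quad \frac1{1-\nu},\quad
\frac{\nu-1}{\nu},\quad \frac{\nu}{\nu-1}. \]

\begin{thm} \label{thm:Main}
Let $\Gamma=\Gamma_6$.
\begin{enumerate}
\item The algebra $\mL(0)$ has dimension $72$, and the six functions
$k_{xx'}$ together with $\tau$ define an isomorphism $X\to K^7$.
\item Let $X^0$ be the open dense subset of $X$ on which all six $k_{xx'}$
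are non-zero and the polynomial
\begin{equation} \label{eq:Quadratic}
k_{ad}k_{cb}\,Z^2+2\tau Z+k_{ab}k_{cd}
\end{equation}
has two distinct roots $\lambda,\mu$, both different from $1$. For
$f\in X^0$ the algebra $\mL(f)$ is a semi-direct product of $\liesl_4$ and
a nilpotent ideal of dimension $57$.
\item Points of $X^0$ with roots $\{\lambda,\mu\}$ and $\{\lambda',\mu'\}$
give isomorphic Lie algebras if and only if
$\{\lambda',\mu'\}=\{\gamma(\lambda),\gamma(\mu)\}$ for some
$\gamma\in\mathcal{A}$.
\end{enumerate}
Each isomorphism class in $X^0$ is a union of at most six $T$-orbits and
has codimension $2$. In particular, $\Gamma_6$ has no generic Lie algebra.
\end{thm}

Thus the first half of the main theorem of \cite{DP} remains true for
$\Gamma_6$, while the second half fails as badly as the torus action
allows: up to finite ambiguity, the Lie algebra determines the $T$-orbit
of $f$. Whether $X$ is always an affine space is not decided here.

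Our second result concerns the set
\[ X':=\{f\mid x\notin\mI(f)\text{ for all }x\in\Pi\}\supseteq X. \]
In \cite[Section 5.1]{DP} it is observed that restriction to $V$ is
injective on $X'$, and it is left open whether the image is closed.

\begin{thm} \label{thm:Closed}
For every $\Gamma$, the image of $X'$ in $(V^*)^\Pi$ is closed.
\end{thm}

Section \ref{sec:Variety} contains the proof of Theorem \ref{thm:Closed}.
In Section \ref{sec:Sandwich} we bound the dimension of the sandwich
algebra of $\Gamma_6$. In Section \ref{sec:Parameter} we construct Lie
algebras that attain the bound, classify them, and deduce Theorem
\ref{thm:Main}. Section \ref{sec:Notes} lists what remains open.

\section{The variety structure of $X'$} \label{sec:Variety}

As in \cite{DP}, we abbreviate $[x_k,[\ldots[x_1,u]\ldots]]$ to
$x_k\cdots x_1u$. If $x_1,\ldots,x_k\in\Pi$, then $x_k\cdots x_1$ is a
{\em monomial} of degree $k$. By the Jacobi identity, a monomial containing
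the letter $v$ is a linear combination of monomials in the same letters
that end in $v$.

A Lie algebra generated by extremal elements carries a symmetric
associative bilinear form $\kappa$ with $xxu=\kappa(x,u)x$ for all extremal
$x$ \cite[Theorem 2.5]{CSUW}. If $f\in X'$, then each $f_x$ is the
pull-back of $\kappa(x,\cdot)$ from $\mL(f)$. Hence, for $f\in X'$,
\begin{align}
f_x(\mI(f))&=0, \label{eq:Vanish}\\
f_x(x_k\cdots x_2x_1)&=(-1)^{k-1}f_{x_1}(x_2\cdots x_kx) \label{eq:Reverse}
\end{align}
for all $x,x_1,\ldots,x_k\in\Pi$. These identities are also used in
\cite{Roo}.

Let $u\in\mF$ be homogeneous of degree $k$. Call $f_x(u)$ {\em reducible}
if it is given, for all $f\in X'$, by one fixed polynomial in the values of
$f$ on monomials of degree less than $k$. The next lemma is implicit in
\cite[Section 2]{DP}.

\begin{lm} \label{lm:Reducible}
If $u\in\mI(0)$ is homogeneous, then $f_x(u)$ is reducible.
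\end{lm}

\begin{proof}
The element $u$ is a linear combination of elements $x_j\cdots x_1x_1u'$
with $u'$ a monomial. By \eqref{eq:Vanish}, $f_x$ takes the value
$f_{x_1}(u')f_x(x_j\cdots x_1)$ on such an element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Closed}]
We first show that \eqref{eq:Vanish} and \eqref{eq:Reverse} characterise
$X'$. Suppose that $f$ satisfies both, and that $x\in\Pi$ lies in $\mI(f)$.
Then every $x_2\cdots x_kx$ lies in $\mI(f)$, so the two identities give
$f_x=0$. Consider the homomorphism from $\mF$ to the abelian Lie algebra
$K$ that sends $x$ to $1$ and the other generators to $0$. Since $f_x=0$,
it kills all generators of $\mI(f)$. This contradicts $x\in\mI(f)$.

By Lemma \ref{lm:Reducible} and induction on the degree, there is a map
$h\mapsto f^h$ from $(V^*)^\Pi$ to $(\mF^*)^\Pi$ such that each $f^h_x(u)$
is polynomial in $h$, and such that $f=f^{f|_V}$ for all $f\in X'$. The
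image of $X'$ therefore consists of those $h$ for which $f^h|_V=h$ and
$f^h$ satisfies \eqref{eq:Vanish} and \eqref{eq:Reverse}. These are
polynomial conditions on $h$, because $\mI(f)$ is spanned by the elements
$x_k\cdots x_1(vvu-f_v(u)v)$ with $v,x_i\in\Pi$ and $u\in\mF$.
\end{proof}

\section{The sandwich algebra} \label{sec:Sandwich}

From now on $\Gamma=\Gamma_6$. The algebras $\mF$ and $\mL(0)$ are graded
by $\ZZ^\Pi$. The generator $x$ has {\em weight} $\alpha_x$, the $x$-th
basis vector, and we write $\beta_x$ for the coordinates of a weight
$\beta$. Put
\[ \la\alpha_x,\beta\ra:=2\beta_x-\sum_{x'\text{ adjacent to }x}\beta_{x'}. \]
Non-adjacent generators commute as operators on $\mL(0)$. We also use three
facts from \cite[Section 3]{DP}.
\begin{enumerate}
\item[(S1)] For $x\in\Pi$ and $u,u'\in\mL(0)$ we have $xxu=0$ and $xuxu'=0$.
\item[(S2)] If $u\in\mL(0)$ is a monomial of weight $\beta$ and
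$\la\alpha_x,\beta\ra\ge0$, then $xu=0$.
\item[(S3)] The sandwich algebra of the square has dimension $15$, and all
coordinates of its weights are $0$ or $1$.
\end{enumerate}
Applying (S1) with $x=a$ and $u=[b,[c,d]]$, and similarly with $x=b$ and
$x=d$, gives the operator identities
\begin{align}
abcda+adcba&=abdac+cabda, \label{eq:Ra}\\
badcb+bcdab&=bacbd+dbacb, \label{eq:Rb}\\
dabcd+dcbad&=dacdb+bdacd. \label{eq:Rd}
\end{align}

\begin{lm} \label{lm:Bound}
We have $\dim\mL(0)\le72$. Every weight $\beta$ of $\mL(0)$ satisfies
$\la\alpha_y,\beta\ra\ge-1$ and $\la\alpha_z,\beta\ra\ge-1$.
\end{lm}

\begin{proof}
Let $\mL_{ij}\subseteq\mL(0)$ be the sum of the weight spaces with
$\beta_y=i$ and $\beta_z=j$. By (S3), $\dim\mL_{00}\le15$. In the two tables
below a weight is written as $(\beta_a,\beta_c;\beta_b,\beta_d)$. The last
column lists those $x\in\{a,b,c,d\}$ with $\la\alpha_x,\beta\ra<0$. By (S2)
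the other three or fewer letters kill the elements in that row.

{\em The space $\mL_{10}$.} This is the smallest subspace that contains $y$
and is stable under $a,b,c,d$. We claim that it is spanned by the following
$15$ elements.
\[
\begin{array}{c|l|l}
(0,0;0,0)& y & a\\
(1,0;0,0)& ay & b,d\\
(1,0;1,0)& bay & c,d\\
(1,0;0,1)& day & b,c\\
(1,0;1,1)& bday & a,c\\
(1,1;1,0)& cbay & d\\
(1,1;0,1)& cday & b\\
(2,0;1,1)& abday & c\\
(1,1;1,1)& cbday,\ bcday,\ dcbay & a\\
(2,1;1,1)& u_1:=abcday,\ u_2:=adcbay & b,d\\
(2,1;2,1)& bu_2 & c,d\\
(2,1;1,2)& du_1 & b,c
\end{array}
\]
We check the products that are not themselves in the table. Identity
\eqref{eq:Ra}, applied to $y$, gives
\begin{equation} \label{eq:Sum}
acbday=cabday=u_1+u_2.
\end{equation}
By (S1) we have $bu_1=du_2=0$, and hence $dbu_2=bdu_1=0$. Finally,
$cbu_2=cb(u_1+u_2)=cbcabday=0$, and likewise $cdu_1=0$. This proves the
claim. The automorphism of $\Gamma$ that exchanges $a,y$ with $c,z$ shows
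that $\dim\mL_{01}\le15$ as well.

{\em The space $\mL_{11}$.} This is the smallest subspace that contains
$z\mL_{10}$ and is stable under $a,b,c,d$. We claim that it is spanned by
the following $25$ elements.
\[
\begin{array}{c|l|l}
(1,1;1,0)& P:=zcbay & d\\
(1,1;0,1)& Q:=zcday & b\\
(1,1;1,1)& R_0:=zcbday,\ R_1:=bQ,\ R_2:=dP & a,c\\
(2,1;1,1)& aR_1,\ aR_2 & b,c,d\\
(1,2;1,1)& cR_1,\ cR_2 & a,b,d\\
(2,1;2,1)& baR_2 & c,d\\
(2,1;1,2)& daR_1 & b,c\\
(1,2;2,1)& bcR_2 & a,d\\
(1,2;1,2)& dcR_1 & a,b\\
(2,2;1,1)& G:=acR_1 & b,d\\
(2,2;2,1)& bG,\ cbaR_2,\ abcR_2 & d\\
(2,2;1,2)& dG,\ cdaR_1,\ adcR_1 & b\\
(2,2;2,2)& H:=bdG,\ H_1:=badcR_1,\ H_2:=dabcR_2 & a,c\\
(3,2;2,2)& aH & b,c,d\\
(2,3;2,2)& cH & a,b,d
\end{array}
\]
The operator $z$ commutes with $a,b,d$ and kills the elements of $\mL_{10}$
with $\beta_c=0$. So $z\mL_{10}$ is spanned by $P,Q,R_0,R_1,R_2$, $aR_1$,
$aR_2$, $baR_2$ and $daR_1$. Again we check the products that are not in
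the table.

Applying $z$ to \eqref{eq:Sum} gives $aR_0=aR_1+aR_2$. By (S1) we have
$cR_0=0$, so $acR_2=-G$. Also by (S1),
\[ baR_1=bcR_1=daR_2=dcR_2=0. \]
Consequently $d$ kills $baR_2$ and $bcR_2$, while $b$ kills $daR_1$ and
$dcR_1$. Now apply \eqref{eq:Rb} to $Q$ and \eqref{eq:Rd} to $P$. Since
$dQ=bP=0$, we obtain
\[ bcdaR_1=H-H_1,\qquad dcbaR_2=-H-H_2. \]
By (S1), $c$ kills both left-hand sides, so $cH_1=cH$ and $cH_2=-cH$. By
(S1) again, $aH_1=aH_2=0$. As $H=bdG=dbG$, both $b$ and $d$ kill $aH$ and
$cH$. It remains to treat $caH=acH$. Apply \eqref{eq:Ra} to $cR_1$:
\[ abcdG+adcbG=abdaccR_1+caH. \]
Since $G=caR_1$, the first three terms vanish by (S1). Hence $caH=0$, and
the claim is proved.

{\em The remaining spaces.} By (S2), $y$ kills $\mL_{10}$ and every element
of the second table other than $aH$. Similarly, $z$ kills $\mL_{01}$ and
every element of that table other than $cH$. The element $yaH$ is killed by
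$a,y,z$ because of (S2), and by $b,c,d$ because these commute with $y$ and
kill $aH$. In the same way all generators kill $zcH$. So the remaining
$\mL_{ij}$ are spanned by $yaH$ and $zcH$, and
\[ \dim\mL(0)\le15+15+15+25+2=72. \]

The weights that we have found satisfy $\beta_a\le1$ if $\beta_y=0$, and
$\beta_a\le3$ in any case. Thus
$\la\alpha_y,\beta\ra=2\beta_y-\beta_a\ge-1$. The statement for $z$ follows
by symmetry.
\end{proof}

\section{The parameter space and its Lie algebras} \label{sec:Parameter}

\subsection{The parameters}
The proof of the following lemma uses the method of \cite[Section 4]{DP}.

\begin{lm} \label{lm:Embedding}
The six $k_{xx'}$ and $\tau$ define a closed embedding $\pi:X\to K^7$.
\end{lm}

\begin{proof}
Let $u$ be a monomial of degree at least $2$ and weight $\beta$, and let
$x\in\Pi$. If $\beta$ is not a weight of $\mL(0)$, then $f_x(u)$ is
reducible by Lemma \ref{lm:Reducible}. It is also reducible if
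$\la\alpha_x,\beta\ra\ge-1$. Indeed, write $u=vu'$ with $v\in\Pi$. If $v$
is not adjacent to $x$, then $f_x(u)=\kappa([x,v],u')=0$. Otherwise
$f_x(u)=-f_v(xu')$, and $xu'\in\mI(0)$ by (S2).

By Lemma \ref{lm:Bound}, therefore, $f_y(u)$ and $f_z(u)$ are always
reducible. If $y$ or $z$ occurs in $u$, then \eqref{eq:Reverse} turns
$f_x(u)$ into a combination of such values, so it is reducible too.

Suppose finally that only $a,b,c,d$ occur in $x$ and $u$, and that $f_x(u)$
is not reducible. Then $\la\alpha_x,\beta\ra\le-2$. By (S3), $u$ contains
each of the two neighbours of $x$ in the square exactly once and does not
contain $x$. These neighbours commute and $u\ne0$, so $u$ also contains the
fourth vertex, exactly once. By \eqref{eq:Reverse}, $f_x(u)$ is a value of
$f_a$ on the weight space of $\mF$ of weight $\alpha_b+\alpha_c+\alpha_d$.
That space is spanned by $bcd$, so $f_x(u)$ is a fixed multiple of $\tau$.

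In degree $1$ we have $f_x(x')=f_{x'}(x)$, and this is zero unless $xx'$ is
an edge. By induction there is a polynomial map $\sigma:K^7\to(V^*)^\Pi$
such that $\sigma\circ\pi$ is the identity on $X$. So $\pi$ is an
isomorphism onto the closed set of all $p$ with $\sigma(p)\in X$ and
$\pi(\sigma(p))=p$.
\end{proof}

\subsection{A family of Lie algebras} \label{ssec:Family}
Let $U_+=K^4$, with basis $e_1,\ldots,e_4$, and let $U_-$ be its dual, with
dual basis $e_1^*,\ldots,e_4^*$. We write the pairing as
$(u|\phi)=(\phi|u)$. Give $W:=\bigwedge^2U_+$ the symmetric form defined by
$w\wedge w'=(w,w')\,e_1\wedge e_2\wedge e_3\wedge e_4$. Identify
$\bigwedge^2U_-$ with $W$ by the rule
\[ (u\wedge v,\phi\wedge\psi)=(u|\phi)(v|\psi)-(v|\phi)(u|\psi). \]
For instance, $e_3^*\wedge e_4^*=e_1\wedge e_2$. For $\eps=\pm$, $w\in W$
and $u\in U_\eps$, define $wu\in U_{-\eps}$ by $(wu|v)=(w,u\wedge v)$. Then
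for $u,v,u'\in U_\eps$ and $\phi\in U_{-\eps}$,
\begin{equation} \label{eq:U}
(u\wedge v)u'\text{ is alternating in }u,v,u',\qquad
(u\wedge v)\phi=(u|\phi)v-(v|\phi)u.
\end{equation}

Let $M_+$ and $M_-$ be two-dimensional spaces with symplectic forms
$\{\cdot,\cdot\}$. Let $S$ be a three-dimensional space, together with
isomorphisms $S^2M_+\to S$ and $S^2M_-\to S$. For $m,n\in M_\eps$ we regard
the product $mn$ as an element of $S$. Let $S$ act on $M_\eps$ by
$(mn)\cdot l:=\{n,l\}m+\{m,l\}n$. This identifies $S$ with
$\liesl(M_\eps)$. The Lie bracket $\bigwedge^2\liesl_2\to\liesl_2$ is
bijective, so it has an inverse $\rho_\eps:S\to\bigwedge^2S$. For
$m,n,l\in M_\eps$ and $s\in S$ we have
\begin{equation} \label{eq:M}
(mn)\cdot l+(nl)\cdot m+(lm)\cdot n=0,\qquad
\rho_\eps\big((s\cdot m)n+m(s\cdot n)\big)=s\wedge mn.
\end{equation}

Define $N:=N_1\oplus N_2\oplus N_3\oplus N_4$ by
\begin{align*}
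N_1&:=(U_+\otimes M_+)\oplus(U_-\otimes M_-),&
N_2&:=(W\otimes S)\oplus(M_+\otimes M_-),\\
N_3&:=(U_-\otimes M_+)\oplus(U_+\otimes M_-),&
N_4&:=\textstyle\bigwedge^2S.
\end{align*}
Its dimension is $16+22+16+3=57$. For $m\in M_+$ and $m'\in M_-$ write
$D(m,m'):=m\otimes m'$ and $D(m',m):=-m\otimes m'$. In the following rules
$\eps$ is either sign, $u,v\in U_\eps$, $\phi\in U_{-\eps}$,
$m,n\in M_\eps$, $m',n'\in M_{-\eps}$, $w,w'\in W$ and $s,s'\in S$:
\begin{align*}
[u\otimes m,v\otimes n]&=(u\wedge v)\otimes mn,&
[u\otimes m,\phi\otimes m']&=(u|\phi)D(m,m'),\\
[w\otimes s,u\otimes m]&=wu\otimes s\cdot m,&
[D(m,m'),u\otimes n]&=u\otimes(mn)\cdot m',\\
[w\otimes s,w'\otimes s']&=(w,w')\,s\wedge s',&
[\phi\otimes m,u\otimes n]&=(u|\phi)\rho_\eps(mn),
\end{align*}
\begin{equation} \label{eq:DD}
[D(m,m'),D(n,n')]=-\rho_\eps\big(m((m'n')\cdot n)\big)
-\rho_{-\eps}\big(m'((mn)\cdot n')\big).
\end{equation}
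Brackets between summands that do not follow from these rules by
skew-symmetry are zero.

\begin{lm} \label{lm:Jacobi}
These rules make $N$ a graded Lie algebra, generated by $N_1$.
\end{lm}

\begin{proof}
Skew-symmetry is clear except in \eqref{eq:DD}. Adding that expression to
the one with the arguments exchanged gives
$-m'n'\wedge mn-mn\wedge m'n'=0$, by \eqref{eq:M}.

Write $J(\xi,\eta,\zeta)=[[\xi,\eta],\zeta]+[[\eta,\zeta],\xi]+[[\zeta,\xi],\eta]$.
We need only consider triples of total degree $3$ or $4$. Take $u'\in U_\eps$
and $l\in M_\eps$. Using \eqref{eq:U} we find
\begin{align*}
J(u\otimes m,v\otimes n,u'\otimes l)
 &=(u\wedge v)u'\otimes\big((mn)\cdot l+(nl)\cdot m+(lm)\cdot n\big),\\
J(u\otimes m,v\otimes n,\phi\otimes m')
 &=\big((u\wedge v)\phi+(v|\phi)u-(u|\phi)v\big)\otimes(mn)\cdot m',\\
J(u\otimes m,v\otimes n,w\otimes s)
 &=(w,u\wedge v)\big(mn\wedge s+\rho_\eps(m(s\cdot n)+(s\cdot m)n)\big).
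\end{align*}
All three vanish by \eqref{eq:U} and \eqref{eq:M}. Next,
$J(u\otimes m,\phi\otimes m',D(n,n'))$ is $(u|\phi)$ times the difference
of the two sides of \eqref{eq:DD}. In the remaining cases,
$J(u\otimes m,v\otimes n,D(l,m'))$ and
$J(u\otimes m,\phi\otimes m',w\otimes s)$, every term is zero. Finally, the
rules show that $[N_1,N_i]=N_{i+1}$ for $i=1,2,3$.
\end{proof}

The algebra $\liesl_4$ acts naturally on $U_\pm$ and $W$, and we let it act
trivially on $M_\pm$ and $S$. All rules are equivariant, so we can form the
$72$-dimensional Lie algebra $\liesl_4\ltimes N$. Up to isomorphism it does
not depend on the symplectic forms: multiplying the form on $M_\eps$ by a
scalar has the same effect as rescaling the summand
$U_{-\eps}\otimes M_\eps$.

Call a pair $(\lambda,\mu)$ {\em admissible} if $\lambda,\mu\in K\setminus\{0,1\}$
and $\lambda\ne\mu$. For such a pair, choose symplectic bases $m_b,m_d$ of
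$M_+$ and $m_b',m_d'$ of $M_-$, and a basis $s_1,s_2,s_3$ of $S$. Define the
isomorphisms $S^2M_\pm\to S$ by
\begin{equation} \label{eq:Glue}
\begin{aligned}
m_b^2&=s_1,& m_d^2&=\mu s_2,& (m_b-m_d)^2&=(1-\mu)s_3,\\
(m_b')^2&=-s_1,& (m_d')^2&=-\lambda s_2,& (m_b'-m_d')^2&=-(1-\lambda)s_3.
\end{aligned}
\end{equation}
We denote the resulting algebra $\liesl_4\ltimes N$ by $\lieg(\lambda,\mu)$.

\subsection{Extremal generators}
Let $E_{ij}=e_i\otimes e_j^*$ be the matrix units, and for $r,t\in K$ put
\[ x(r,t):=(e_1+re_2)\otimes(e_3^*+te_4^*)\in\liesl_4. \]
The matrix product of any two of the elements $x(r,t)$ and $E_{24}$ is zero.

\begin{lm} \label{lm:Generators}
Let $(\lambda,\mu)$ be admissible. Then $\lieg(\lambda,\mu)$ is generated by
non-zero extremal elements indexed by the vertices of $\Gamma_6$, such that
non-adjacent ones commute. Their parameters are
\[ k_{ya}=k_{zc}=k_{ab}=k_{ad}=k_{cb}=-2,\qquad
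k_{cd}=-2\lambda\mu,\qquad \tau=-2(\lambda+\mu). \]
\end{lm}

\begin{proof}
{\em Some automorphisms.} For $m\in M_+$ and $m'\in M_-$ put
\[ \omega(m,m'):=e_3\otimes m+e_1^*\otimes m',\qquad
g(m,m'):=\exp\ad\omega(m,m'). \]
We only use integral combinations $m,m'$ of the basis vectors. The elements
$\omega(m,m')$ span an abelian subalgebra. Hence in characteristic $0$ the
$g(m,m')$ are automorphisms that depend additively on $(m,m')$.

To include positive characteristic, treat $\lambda,\mu$ as indeterminates
for the moment. The structure constants then lie in the ring $\mR$ obtained
from $\ZZ[\lambda,\mu]$ by inverting $2\lambda\mu(1-\lambda)(1-\mu)$. The
bracket rules and \eqref{eq:U} show that $\ad(e_3\otimes m)$ and
$\ad(e_1^*\otimes m')$ have cube zero. So $g(m,m')$, which is the product
of their exponentials, is defined over $\mR$. We may therefore prove
identities about it in characteristic $0$ and then specialise to $K$.

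{\em A commutation criterion.} Suppose that
\begin{equation} \label{eq:Criterion}
(r-r')m^2+(t-t')(m')^2=0,\qquad r\ne r',\quad t\ne t'.
\end{equation}
We claim that $x(r',t')$ commutes with $g(m,m')x(r,t)$. Write
$\omega=\omega(m,m')$ and $x(r,t)=e\otimes\chi$, where $e=e_1+re_2$ and
$\chi=e_3^*+te_4^*$. The bracket rules give
\begin{align*}
(\ad\omega)\,x(r,t)&=-e\otimes m+\chi\otimes m',\\
(\ad\omega)^2x(r,t)&=(e\wedge e_3)\otimes m^2
 +(e_1^*\wedge\chi)\otimes(m')^2+2D(m,m'),\\
(\ad\omega)^3x(r,t)&=3e_1^*\otimes(m')^2\cdot m-3e_3\otimes m^2\cdot m'.
\end{align*}
The third expression is zero, because $m^2$ and $(m')^2$ are proportional,
while $m^2\cdot m=0$ and $(m')^2\cdot m'=0$. The element $x(r',t')$ commutes
with $x(r,t)$ and kills the first expression. It sends the second one to
\[ (e_1\wedge e_2)\otimes\big((r'-r)m^2+(t'-t)(m')^2\big)=0. \]
This proves the claim.

{\em The generators.} Put $b_0:=x(1,1)$ and $d_0:=x(\lambda,\mu)$, and define
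\[ y:=E_{13}=x(0,0),\quad z:=E_{24},\quad a:=E_{31},\quad c:=E_{42}, \]
\[ b:=g(m_b,m_b')\,b_0,\qquad d:=g(m_d,m_d')\,d_0. \]
A matrix $x\in\liesl_4$ of rank one has square zero on $U_\pm$ and on $W$.
Hence
\begin{equation} \label{eq:Trace}
[x,[x,\xi]]=-2\tr(x\bar\xi)\,x\qquad(\xi\in\lieg(\lambda,\mu)),
\end{equation}
where $\bar\xi\in\liesl_4$ is the image of $\xi$ modulo $N$. So all six
elements are extremal.

Clearly $[a,c]=[a,z]=[c,y]=[y,z]=0$. Since $z$ kills $e_3$ and $e_1^*$, it
is fixed by every $g(m,m')$, and so it commutes with $b$ and $d$. The
commutators $[y,b]$, $[y,d]$ and
\[ [b,d]=g(m_b,m_b')\,\big[b_0,\,g(m_d-m_b,m_d'-m_b')\,d_0\big] \]
vanish by the criterion: the three columns of \eqref{eq:Glue} give the three
required instances of \eqref{eq:Criterion}. This accounts for all nine
non-edges.

Let $\lieh$ be the subalgebra generated by the six elements. We compute
modulo $[N,N]=N_2+N_3+N_4$. The operator $\ad y\,\ad a\,\ad z\,\ad c$ kills
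$N_1$, $E_{13}$ and $E_{24}$, and it fixes $E_{14}$ and $E_{23}$. It
therefore sends $b$ to $E_{14}+E_{23}$ and $d$ to
$\mu E_{14}+\lambda E_{23}$. As $\lambda\ne\mu$, the image of $\lieh$
contains $E_{14},E_{42},E_{23},E_{31}$, and hence $\liesl_4$. It then also
contains
\begin{align*}
b-b_0&\equiv-(e_1+e_2)\otimes m_b+(e_3^*+e_4^*)\otimes m_b',\\
d-d_0&\equiv-(e_1+\lambda e_2)\otimes m_d+(e_3^*+\mu e_4^*)\otimes m_d'.
\end{align*}
These generate $N_1$ as an $\liesl_4$-module, since $U_+$ and $U_-$ are
simple and not isomorphic. Thus $\lieh+[N,N]=\lieg(\lambda,\mu)$. Because
$N$ is nilpotent, it follows that $\lieh\supseteq N$, and so
$\lieh=\lieg(\lambda,\mu)$.

{\em The parameters.} The $g(m,m')$ induce the identity modulo $N$, so the
parameters can be computed in $\liesl_4$ from \eqref{eq:Trace}. This gives
the stated values of the $k_{xx'}$. Since $b_0d_0=d_0b_0=0$ as matrices,
\[ \tau=-2\tr(ab_0cd_0+ad_0cb_0)=-2(\lambda+\mu). \qedhere \]
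\end{proof}

\subsection{The isomorphism problem}

\begin{lm} \label{lm:Iso}
Let $(\lambda,\mu)$ and $(\lambda',\mu')$ be admissible. If
$\lieg(\lambda,\mu)\cong\lieg(\lambda',\mu')$, then
$\{\lambda',\mu'\}=\{\gamma(\lambda),\gamma(\mu)\}$ for some
$\gamma\in\mathcal{A}$. Conversely,
$\lieg(\lambda,\mu)\cong\lieg(\gamma(\lambda),\gamma(\mu))$ for every
$\gamma\in\mathcal{A}$.
\end{lm}

\begin{proof}
The squares of the non-zero elements of $M_\eps$ form a smooth conic
$C_\eps$ in the plane $\PP(S)$. By \eqref{eq:Glue},
\[ (pm_b+qm_d)^2=p(p+q)s_1+\mu q(p+q)s_2-(1-\mu)pq\,s_3. \]
So $C_+=C(\mu)$, where $C(\nu)$ is the conic
\[ X_2X_3+\nu X_1X_3+(1-\nu)X_1X_2=0. \]
In the same way $C_-=C(\lambda)$. The $C(\nu)$ with $\nu\ne0,1$ are exactly
the smooth conics through the four points
\[ s_1,\quad s_2,\quad s_3,\quad -s_1+s_2+s_3, \]
and two distinct ones have no other point in common. On $C(\nu)$ these
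points have the parameters $-p/q=\infty,0,1,\nu$, so their cross-ratio is
$\nu$. Every permutation of the four points is induced by a projectivity.
Such a projectivity maps each $C(\nu)$ to $C(\gamma(\nu))$, with
$\gamma\in\mathcal{A}$ depending only on the permutation, and every
$\gamma$ occurs.

Consider an isomorphism $\lieg(\lambda,\mu)\to\lieg(\lambda',\mu')$. Since
$\liesl_4$ is simple, $N$ is the radical. The isomorphism therefore induces
an automorphism of $\liesl_4$ and maps on
\[ N/[N,N]=N_1\quad\text{and}\quad[N,N]/[N,[N,N]]=N_2, \]
all compatible with the brackets. It permutes the two isotypic components
of $N_1$, and it preserves $W\otimes S=[\liesl_4,N_2]$. The modules $U_\pm$
and $W$ are simple. By Schur's lemma the induced maps thus have the form
$A_\eps\otimes B_\eps$ on $U_\eps\otimes M_\eps$ and $A\otimes\Theta$ on
$W\otimes S$. The first bracket rule gives
\[ (A_\eps u\wedge A_\eps v)\otimes(B_\eps m)^2=A(u\wedge v)\otimes\Theta(m^2). \]
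So $\Theta$ maps the pair $\{C(\lambda),C(\mu)\}$ to
$\{C(\lambda'),C(\mu')\}$. It then permutes the four points of intersection,
and the first assertion follows.

Conversely, given $\gamma$, choose a linear map $\Theta$ of $S$ that maps
each $C(\nu)$ to $C(\gamma(\nu))$. The induced isomorphisms of conics come
from linear isomorphisms $B_\eps$ between the spaces $M_\eps$ of the two
algebras. The linear maps $m^2\mapsto(B_\eps m)^2$ and $\Theta$ agree
projectively on a conic, so they are proportional. After rescaling $B_\eps$
they are equal. Hence $B_+,B_-,\Theta$ identify the data from which the two
algebras are built, except for the symplectic forms, and these do not
affect the isomorphism type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The generators in Lemma \ref{lm:Generators} define a tuple $f$ and a
surjection $\mL(f)\to\lieg(\lambda,\mu)$. By Lemma \ref{lm:Bound},
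\[ 72\le\dim\mL(f)\le\dim\mL(0)\le72. \]
Hence $\dim\mL(0)=72$, $f\in X$ and $\mL(f)\cong\lieg(\lambda,\mu)$. For
this $f$ the polynomial \eqref{eq:Quadratic} equals $4(Z-\lambda)(Z-\mu)$.

Rescaling each generator $x$ by $t_x$ multiplies $k_{xx'}$ by $t_xt_{x'}$
and $\tau$ by $t_at_bt_ct_d$. This preserves $X$, the isomorphism type of
$\mL(f)$, and the roots of \eqref{eq:Quadratic}. The five edges other than
$cd$ form a tree, so their parameters can be given any non-zero values by
rescaling. Those values and the roots determine $k_{cd}$ and $\tau$. It
follows that $\pi(X)$ contains the open dense subset of $K^7$ defined by
the conditions in part (2). By Lemma \ref{lm:Embedding}, $\pi$ is an
isomorphism, which proves (1).

The same argument shows that the points of $X^0$ with given roots
$\{\lambda,\mu\}$ form a single $T$-orbit, of dimension $5$, and that on
this orbit $\mL(f)\cong\lieg(\lambda,\mu)\cong\lieg(\mu,\lambda)$. This
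proves (2), and (3) now follows from Lemma \ref{lm:Iso}. Finally, every
open dense subset of $X$ meets $X^0$ in a set of dimension $7$, and such a
set is not contained in six orbits of dimension $5$.
\end{proof}

\section{Notes} \label{sec:Notes}

\subsection{Where the invariants come from}
The quotient $\liesl_4$ of $\mL(f)$, and the $\liesl_4$-module structure on
the graded pieces of the radical, are the same for all $f\in X^0$. The two
invariants appear in the bracket $N_1\times N_1\to N_2$. Each of $M_+$ and
$M_-$ produces three copies of $W$ in degree $2$. The commutation of
$y,z,b,d$ forces these two sets of copies to be identified as in
\eqref{eq:Glue}, and the identification remembers the position of the
generators. Lemma \ref{lm:Iso} reads it off through the classical
cross-ratio invariants of a pair of conics.

\subsection{Open questions}
The question of \cite{DP} whether $X$ is always an affine space remains
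open, since for $\Gamma_6$ it is one. The computations in \cite{Roo} suggest
that six is the least number of vertices of a graph without a generic Lie
algebra, but we have not proved this. We also do not know whether the
number of continuous invariants of $\mL(f)$, for $f\in X$, is bounded as
$\Gamma$ ranges over all connected graphs.

\end{document}
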